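\documentclass[10pt,oneside]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Neutralization and its failure in the damped pressureless Euler--Poisson equations}
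\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether friction drives every finite-energy flow of a cold charged fluid to the neutral state, and show that in every dimension $d\ge2$ the answer is no. We construct weak solutions of the damped pressureless Euler--Poisson equations on the torus that start from constant density and arbitrarily small velocity, satisfy the local energy identity, and converge to a family of charged sheets. Their density is smooth and positive at all times. We then prove that concentration on null sets is the only obstruction. For every finite-energy solution, the kinetic energy tends to zero, the electric field is asymptotically compact in $L^2$, and each limiting density is the sum of a singular measure and the restriction of the background to a set. If the density stays bounded, the energy decays exponentially, with vacuum and rough backgrounds allowed. The last two results also hold for the Vlasov--Poisson system with friction.
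\end{abstract}
\textbf{2020 MR Subject Classification:} 35B40, 35Q31, 35Q83, 35D30

\tableofcontents

\section{Introduction}
This paper concerns a cold charged fluid that moves through a fixed neutralizing background and loses momentum by friction. It is governed by the damped pressureless Euler--Poisson (EP) system
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad (t,x)\in\R_+\times\T^d,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)=\rho E-\nu\rho u,\\
&E=-\nabla U,\qquad -\Delta U=\rho-b.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho\ge0$ and the velocity $u$, and $\nu>0$ is the friction coefficient. We take $\T^d=\R^d/\mathbb Z^d$ and assume that the background $b=b(x)$ satisfies
\begin{equation}\label{b}
b\in L^\infty(\T^d),\qquad b\ge b_0>0,\qquad \int b\,dx=\int\rho\,dx=1.
\end{equation}
The kinetic counterpart of \eqref{EP} is the Vlasov--Poisson system with friction,
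\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf+\dv_v\big((E-\nu v)f\big)=0,\qquad \rho=\int_{\R^d}f\,dv .
\end{equation}

These models describe cold collisional plasmas, carriers in doped semiconductors, and swarms with Newtonian repulsion. Friction removes only kinetic energy, so the electric energy can decay only by being converted into motion. Near equilibrium this conversion is efficient. For $b\equiv1$ the linearized density perturbation solves $n_{tt}+\nu n_t+n=0$, and all its Fourier modes decay at the same exponential rate. One therefore expects \emph{neutralization}, meaning $\rho(t)\to b$ as $t\to\infty$.

\paragraph{Related Literature and Objective}
In one dimension, damped pressureless flows can be studied along characteristics; see Engelberg, Liu and Tadmor \cite{ELT} and Carrillo, Choi and Zatorska \cite{CCZ}. Choi, Kim, Koo and Tadmor \cite{CKKT} proved neutralization for large one-dimensional classical solutions and asymptotically constant backgrounds, assuming two-sided bounds on $\rho$ and a bound on $\partial_xu$. Carrillo, Choi and Tse \cite{CCT} built Wasserstein Lyapunov functionals for damped Euler equations under convexity hypotheses, which the Coulomb kernel does not satisfy for $d\ge2$.

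In several dimensions, Choi and Jung obtained exponential decay for the pressureless system coupled to a viscous fluid, assuming a Lipschitz bound on the density \cite{CJ21}. They also treated small data for Riesz interactions \cite{CJ23}. Recent large-data results concern fluids with pressure and strong friction \cite{CJ26,PSX}. For the overdamped limit, which is the gradient flow of the Coulomb energy, see Boufad\`ene and Vialard \cite{BV} and Chodron de Courcel and Rosenzweig \cite{CR}. The latter work proves exponential decay in the presence of vacuum. That flow has a maximum principle for the density, which is lost when inertia is restored. Convex integration gives infinitely many weak solutions of Euler systems with nonlocal forces \cite{DFM,CFGS}, but non-uniqueness does not decide their fate as $t\to\infty$.

To our knowledge, the following questions have remained open for $d\ge2$.
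\begin{enumerate}[(i)]
\item \textbf{Unconditional neutralization.} Does every weak solution of \eqref{EP} that obeys the energy law converge to the neutral state?
\item \textbf{The possible limits.} What can be said about the large-time limit without uniform bounds on the solution, and which bound gives an exponential rate?
\end{enumerate}
We answer (i) in the negative. For (ii), we show that neutralization can fail only if a positive amount of charge concentrates on a null set, and that an upper bound on $\rho$ alone gives exponential decay.

\paragraph{Notation}
Integrals in $x$ are over the torus unless the context is Euclidean. For $z\in\T^d$, $|z|$ is the distance to $0$. We write $A\lesssim B$ for $A\le CB$, and $\|\cdot\|_{\cM}$ for the total variation norm. Symmetric matrices are ordered as quadratic forms, $\dv$ acts row by row, and $\Dv$ is the divergence in all variables, including time. We denote by $\Gamma$ the mean-zero Green function of $-\Delta$ on $\T^d$, and set
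\[
K=-\nabla\Gamma,\qquad K_0(z)=\frac{z}{|\mathbb S^{d-1}|\,|z|^d}.
\]
Thus $E=K*(\rho-b)$, and $K-K_0$ is smooth on $\{|z|\le1/2\}$.

\paragraph{Outline of Paper}
Section \ref{S2} contains the statements. The solutions that converge to sheets are constructed in Section \ref{S3}. Section \ref{S4} describes the limits of arbitrary finite-energy solutions, and Section \ref{S5} proves exponential decay for bounded densities.

\section{Main results}\label{S2}
To treat \eqref{EP} and \eqref{VP} together, we use the moment equations
\begin{equation}\label{M}
\partial_t\rho+\dv j=0,\qquad \partial_tj+\dv S=\rho E-\nu j,\qquad
A_0:=\begin{pmatrix}\rho&j^T\\ j&S\end{pmatrix}\ge0 .
\end{equation}
A \emph{finite-energy solution} is a distributional solution of \eqref{M} on $(0,\infty)\times\T^d$ such that \eqref{b} holds,
\[
\rho\in L^\infty_{\rm loc}\big([0,\infty);L^{2d/(d+1)}\big),\qquad j,S\in L^\infty_{\rm loc}\big([0,\infty);L^1\big),
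\]
and there is a function $\cH:[0,\infty)\to[0,\infty)$ with
\begin{gather}
\cH(t)=\frac12\int\big(\tr S+|E|^2\big)\,dx\quad\text{for a.e. }t,\label{H}\\
\cH(t)+\nu\int_s^t\!\!\int\tr S\,dx\,dt'\le\cH(s)\quad\text{for }0\le s\le t.\label{EI}
\end{gather}
The integrability of $\rho$ gives $\rho E\in L^1$. It is qualitative, and no bound uniform in time is assumed. We use the weakly continuous representative of $t\mapsto\rho(t)$, and take limits $t\to\infty$ along the times at which \eqref{H} holds. We put $\cH_\infty=\lim_{t\to\infty}\cH(t)$.

A \emph{weak solution} of \eqref{EP} is a finite-energy solution with $j=\rho u$ and $S=\rho u\otimes u$. For \eqref{VP} one takes $j=\int vf\,dv$ and $S=\int v\otimes vf\,dv$. This covers global classical solutions with compact velocity support. For $d=2,3$ it also covers weak solutions $f\in L^\infty_{\rm loc}([0,\infty);L^1\cap L^\infty)$ that satisfy \eqref{EI}, since then $\rho(t)\in L^{(d+2)/d}$.

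Our first result shows that neutralization can fail.

\begin{thm}\label{T1}
Let $d\ge2$, $\nu>0$, $b\equiv1$ and $\delta>0$. There exist an integer $N$ and a global weak solution $(\rho,u)$ of \eqref{EP} with the following properties.
\begin{enumerate}[\rm(i)]
\item $\rho$ is smooth and positive on $[0,\infty)\times\T^d$, $u$ is locally bounded, and $\rho u$ and $\rho|u|^2$ are weakly continuous in time.
\item $\rho(0)\equiv1$ and $\|u(0)\|_{L^\infty}\le\delta$.
\item The local energy identity
\begin{equation}\label{LE}
\partial_t\Big(\frac{\rho|u|^2}2\Big)+\dv\Big(\frac{\rho|u|^2}2u\Big)=\rho u\cdot E-\nu\rho|u|^2
\end{equation}
holds in distributions, and \eqref{EI} is an equality with $\cH(0)=\frac12\|u(0)\|_{L^2}^2$.
\item $\int\rho|u|^2dx\lesssim e^{-2\nu t}$, and as $t\to\infty$,
\[
\rho(t)\to\frac1N\sum_{k=0}^{N-1}\delta_{k/N}(x_2)\quad\text{in }H^{-1}(\T^d),\qquad \cH(t)\to\frac1{24N^2}.
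\]
\end{enumerate}
\end{thm}

\begin{rem}
Thus the neutral state is not asymptotically stable among weak solutions, despite the spectral gap of the linearized problem. The restriction $d\ge2$ is necessary: for $d=1$ and $b\equiv1$, every finite-energy solution decays exponentially (Remark \ref{R1d}).
\end{rem}

The second result applies to all finite-energy solutions. It shows that any counterexample must concentrate charge.

\begin{thm}\label{T2}
Let $d\ge2$ and let $(\rho,j,S)$ be a finite-energy solution.
\begin{enumerate}[\rm(i)]
\item The kinetic energy $\frac12\int\tr S(t)\,dx$ tends to zero. Every sequence $t_n\to\infty$ has a subsequence along which $\rho(t_n)$ converges strongly in $H^{-1}$ to a probability measure $\mu$, and $\cH_\infty=\frac12\|\mu-b\|_{\dot H^{-1}}^2$.
\item Every such limit has the form $\mu=b\mathbf 1_\Omega\,dx+\mu_{\rm s}$, where $\Omega$ is a Borel set and $\mu_{\rm s}$ is singular with respect to Lebesgue measure.
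\end{enumerate}
Consequently, either $\cH(t)\to0$ or every limit has a nonzero singular part. In particular, $\cH(t)\to0$ if $\rho(t_n)$ is equi-integrable along a single sequence $t_n\to\infty$.
\end{thm}

The third result gives a rate.

\begin{thm}\label{T3}
Let $d\ge2$ and let $(\rho,j,S)$ be a finite-energy solution with $\rho\le M$ and $b\le M$ almost everywhere. Then
\[
\cH(t)\le Ce^{-\lambda t}\cH(0)\qquad\text{for all }t\ge0,
\]
where $C,\lambda>0$ depend only on $d,\nu,b_0$ and $M$.
\end{thm}

\begin{rem}
Theorem \ref{T3} needs no smallness, no lower bound on $\rho$, and no regularity of $\rho$, $u$ or $b$.
\end{rem}

\begin{rem}
The velocity in Theorem \ref{T1} is rough. We do not decide whether the singular alternative of Theorem \ref{T2} can occur for classical solutions of \eqref{EP}, or for solutions of \eqref{VP}.
\end{rem}

\paragraph{Idea of Proof}
A flat sheet of zero thickness is a weak critical point of the Coulomb energy, like the limiting vorticities of Sandier and Serfaty \cite{SS}. A flat layer of positive thickness, however, is pushed apart by a force of order one. Holding it together requires a normal pressure of order one across the whole torus, and friction makes this impossible to sustain.

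The main observation is that a slightly corrugated layer can be held by a large \emph{tangential} stress, confined to the thin strip that contains the corrugation. The kinetic energy carried by this stress can be made arbitrarily small. We refine the corrugation so quickly that this cost decays faster than $e^{-2\nu t}$. The stress is then realized by a velocity field through the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS09,DS10}. The energy flux is treated as an additional unknown, as in Gebhard and Kolumb\'an \cite{GK}.

For Theorem \ref{T2} we must exclude concentration of the electric energy. The Coulomb self-force is minus the divergence of the positive Irving--Kirkwood stress \cite{IK}. Serre's compensated integrability therefore applies, as he observed \cite{Se18,Se19}. It was recently used with the kinetic stress to bound the density for Vlasov--Poisson \cite{W}. Here the kinetic stress gives nothing, since the fluid is cold and $\|f(t)\|_{L^\infty}$ grows exponentially. We use the Coulomb stress instead. At each scale, either it has $d-1$ large eigenvalues, or the charge lies near a plane of codimension two and comparable energy is present at a much smaller scale. Rigidity of Lagrangian critical points under an absolute continuity assumption is proved in \cite{CR}. Our limits are known to be critical only in a symmetrized weak sense, so part (ii) needs a separate argument.

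For regular solutions, the missing dissipation is recovered by testing the momentum equation against $E$; see \cite[Section 6]{CTZ} and \cite{CKKT}. A bounded density does not make $E$ Lipschitz. For Theorem \ref{T3} we replace $E$ by a Lipschitz field built with a stopping-time argument.

\section{Failure of neutralization for the EP system}\label{S3}
Until the last paragraph of this section, $d=2$ and $b\equiv1$. Constants may depend on $\nu$.

\subsection{Balancing a force by a positive stress}
For a smooth vector field $F$ on $\T^2$ with zero mean, define the subadditive cost
\[
\cC(F)=\inf\Big\{\int\tr R\,dx:\ R\text{ smooth and symmetric},\ R\ge0,\ \dv R=F\Big\}.
\]

\begin{lem}\label{Lcost}
Let $G$ be a smooth symmetric matrix field.
\begin{enumerate}[\rm(a)]
\item $\cC(\dv G)\lesssim\|G\|_{L^\infty}$.
\item $\cC(F)\lesssim\|F\|_{L^1}$.
\item If $G_{22}=0$ and $G$ is supported in $\{|x_2|\le a\}$ with $a\le1/8$, then for every $\varepsilon>0$,
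\[
\cC(\dv G)\lesssim\varepsilon+a\Lambda,\qquad\text{where }\Lambda=\|G_{11}\|_{L^\infty}+\varepsilon^{-1}\|G_{12}\|_{L^\infty}^2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (a), add a constant multiple of the identity to $G$.

For (b), by symmetry it suffices to treat $F=F_1e_1$. Put $\bar F(x_2)=\int_\T F_1\,dx_1$. For $\kappa>0$, the field
\[
R=\Big(\int_0^{x_1}\big(F_1(s,x_2)-\bar F(x_2)\big)\,ds+2\int_\T\sqrt{F_1(s,x_2)^2+\kappa^2}\,ds\Big)\,e_1\otimes e_1
\]
is smooth, periodic and nonnegative. It satisfies $\dv R=(F_1-\bar F)e_1$ and $\int\tr R\le4\|F\|_{L^1}+2\kappa$. The remaining force $\bar Fe_1$ is the divergence of $(\int_0^{x_2}\bar F)(e_1\otimes e_2+e_2\otimes e_1)$, to which (a) applies. Let $\kappa\to0$.

For (c), choose a smooth $\chi(x_2)\ge0$ with $\chi=1$ on $[-a,a]$ and $\int\chi\le4a$. Take
\[
R=G+\Lambda\chi(x_2)\,e_1\otimes e_1+\varepsilon\,e_2\otimes e_2 .
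\]
The two added terms are divergence free. Also $R\ge0$, because $R_{22}=\varepsilon$ and $\varepsilon R_{11}\ge R_{12}^2$.
\end{proof}

\subsection{Corrugated layers}
We supplement \eqref{M} with a relaxed form of \eqref{LE}, in which the flux $Q$ is a new unknown:
\begin{equation}\label{MQ}
\tfrac12\partial_t\tr S+\dv Q=j\cdot E-\nu\tr S .
\end{equation}

\begin{prop}\label{Psub}
There is a smooth solution $(\rho,j,S,Q)$ of \eqref{M} and \eqref{MQ} on $[0,\infty)\times\T^2$ such that $\rho>0$, the matrix $S-j\otimes j/\rho$ is positive definite, $\rho\equiv1$ for $t\le1$, and
\[
\int\tr S\,dx\lesssim e^{-2\nu t},\qquad E(t)\to(\tfrac12-x_2)e_2\quad\text{in }L^2((0,1)^2).
\]
\end{prop}
\begin{proof}
In Steps 1--4 we take $t\ge T_0$, with $T_0$ large. Dots denote time derivatives and primes denote space derivatives. Set
\[
\varepsilon=e^{-6\nu t},\qquad \tau=\varepsilon^5,\qquad h=\varepsilon^{26},\qquad s=11\log_2(1/\varepsilon).
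\]

\emph{Step 1: the corrugation.}
Fix $0\le\phi\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\phi(\cdot-n)=1$, and let
\[
g(t,x_1)=\varepsilon\sum_n\phi(s-n)\frac{\sin(2\pi2^nx_1)}{2\pi2^n}.
\]
At most two consecutive terms are nonzero, and for them $2^n$ is comparable to $\varepsilon^{-11}$. Hence
\begin{equation}\label{g}
|g|+|\dot g|+|\ddot g|\lesssim\varepsilon^{12},\qquad|g'|\le\varepsilon,\qquad|g''|\lesssim\varepsilon^{-10}.
\end{equation}
The slope is rarely much smaller than $\varepsilon$:
\begin{equation}\label{crest}
\big|\{x_1\in\T:|g'|\le\tau\}\big|\lesssim\varepsilon .
\end{equation}
Indeed, for $n\le s\le n+1$ we have $g'=\varepsilon\,\Pi(\cos2\pi2^nx_1)$, where $\Pi$ is a polynomial of degree at most two with $\Pi(1)=1$. Suppose that $\{c\in[-1,1]:|\Pi(c)|\le\varepsilon^4\}$ has measure $\ell>0$. This set contains three points at mutual distances at least $\ell/3$. Lagrange interpolation gives $1\lesssim\varepsilon^4/\ell^2$. The preimage of the set under $x_1\mapsto\cos2\pi2^nx_1$ has measure $O(\sqrt\ell)=O(\varepsilon)$, which proves \eqref{crest}.

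\emph{Step 2: density and current.}
Fix an even function $0\le\eta\in C_c^\infty(-1,1)$ with integral one. Functions of $z\in[-\frac12,\frac12]$ will be extended periodically. Let $\eta_h(z)=h^{-1}\eta(z/h)$, and let $w$ be the odd periodic primitive of $\eta_h-1$, so that $|w|\le\frac12$. Define
\[
\varrho(t,z)=(1-\varepsilon)\eta_h+\varepsilon,\qquad q(t,z)=(1-\varepsilon)\frac{\dot h}h\,z\eta_h+\dot\varepsilon\,w .
\]
Since $\partial_tw=-(\dot h/h)z\eta_h$, we have $\partial_t\varrho+\partial_zq=0$. The ratios $\dot h/h$ and $\dot\varepsilon/\varepsilon$ are constant, and $z\eta_h$ is bounded and supported in $[-h,h]$. Therefore
\begin{equation}\label{q}
\|q\|_{L^1}+\|\partial_tq\|_{L^1}\lesssim\varepsilon,\qquad q^2/\varrho\lesssim z^2\eta_h+\varepsilon\lesssim\varepsilon .
\end{equation}
From now on, functions of $z$ are evaluated at $z=x_2-g(t,x_1)$. Set
\[
\rho=\varrho,\qquad j=(q+\dot g\varrho)\,e_2 .
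\]
Then $\partial_t\rho+\dv j=0$ and $\int(|j|+|j|^2/\rho)\,dx\lesssim\varepsilon$. Also $\int j\,dx=0$, because $q$ is odd and $g$ has zero mean. Direct differentiation gives
\[
F_{\rm in}:=\partial_tj+\nu j+\dv\frac{j\otimes j}\rho
=\big(\partial_tq+\nu q+(\ddot g+\nu\dot g)\varrho\big)e_2+\dv\Big(\frac{q^2}\varrho\,e_2\otimes e_2\Big),
\]
where $\partial_tq$ is taken at fixed $z$. By \eqref{g}, \eqref{q} and Lemma \ref{Lcost}(a),(b),
\begin{equation}\label{Fin}
\cC(-F_{\rm in})\lesssim\varepsilon .
\end{equation}

\emph{Step 3: the electric field.}
A change of variables in $E=K*\rho$ gives
\[
E\big(x_1,g(x_1)+z\big)=\int_{[-\frac12,\frac12]^2}K\big(y_1,\,y_2+g(x_1)-g(x_1-y_1)\big)\,\varrho(z-y_2)\,dy .
\]
With $g$ replaced by zero, the integral equals $(1-\varepsilon)w(z)e_2$. We have $|\nabla K(y)|\lesssim|y|^{-2}$ and $|g(x_1)-g(x_1-y_1)|\le\varepsilon|y|$. So the two kernels differ by $O(\varepsilon/|y|)$, whose integral in $y_1$ is $O(\varepsilon\log(1/|y_2|))$. Since $\varrho\lesssim1/h$ has mass one, we obtain
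\begin{equation}\label{E}
\|E-(1-\varepsilon)we_2\|_{L^\infty}\lesssim\varepsilon\log(1/h)\lesssim\varepsilon^{1/2}.
\end{equation}
In particular $E$ is uniformly bounded, and it converges to $(\frac12-x_2)e_2$ in $L^2((0,1)^2)$.

\emph{Step 4: the cost of the electric force.}
Let $p(z)=\int_{-h}^z\eta_hw$. Since $\eta_hw$ is odd, $p$ is smooth and supported in $[-h,h]$. Moreover $|p|\le1$ and $\|p'\|_{L^1}\le1$. By \eqref{E},
\[
\|\rho E-p'e_2\|_{L^1}\lesssim\varepsilon^{1/2}.
\]
We now balance the force $p'e_2$ without using the $22$ entry of the stress. Take a smooth $\chi:\R\to[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals one outside $[-1,1]$. Put
\[
\alpha=\frac{\chi(g'/\tau)}{g'},\qquad\beta=\frac{\chi(g'/\tau)}{(g')^2},\qquad
G=-p(x_2-g)\begin{pmatrix}\beta&\alpha\\ \alpha&0\end{pmatrix}.
\]
Since $\beta g'=\alpha$ and $\alpha g'=\chi(g'/\tau)$, we find
\[
p'e_2-\dv G=\beta'p\,e_1+\Big(\alpha'p+\big(1-\chi(g'/\tau)\big)p'\Big)e_2 .
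\]
By \eqref{g} and \eqref{crest}, the $L^1$ norm of this field is $O(h\tau^{-3}\|g''\|_{L^\infty}+\varepsilon)=O(\varepsilon)$. Furthermore $|\alpha|\lesssim\tau^{-1}$, $|\beta|\lesssim\tau^{-2}$, and $G$ is supported in a strip $|x_2|\lesssim\varepsilon^{12}$. Lemma \ref{Lcost}(c) gives
\[
\cC(\dv G)\lesssim\varepsilon+\varepsilon^{12}\varepsilon^{-1}\tau^{-2}\lesssim\varepsilon .
\]
The field $\rho E=E+\dv(E\otimes E-\frac12|E|^2I)$ has zero mean. Applying Lemma \ref{Lcost}(b) to $\rho E-\dv G$, we conclude that
\begin{equation}\label{Fel}
\cC(\rho E)\lesssim\varepsilon^{1/2}=e^{-3\nu t}.
\end{equation}

\emph{Step 5: the stress.}
Let $\zeta(t)\in[0,1]$ be smooth, with $\zeta=0$ for $t\le T_0+1$ and $\zeta=1$ for $t\ge T_0+2$. Replace $(\rho,j)$ by
\[
\big(1+\zeta(\rho-1),\ \zeta j-\dot\zeta E\big).
\]
The new pair is smooth for all $t\ge0$, solves the continuity equation, and has $\rho>0$ and $\int j\,dx=0$. Recompute $E$ and $F_{\rm in}$ from it, and set $F=\rho E-F_{\rm in}$. Then $F$ has zero mean, and $\cC(F(t))\lesssim e^{-3\nu t}$ for all $t\ge0$. For large $t$ this follows from \eqref{Fin} and \eqref{Fel}, and for bounded $t$ from Lemma \ref{Lcost}(b).

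For each $t_0$, choose a smooth $R_{t_0}\ge0$ with $\dv R_{t_0}=F(t_0)$ and $\int\tr R_{t_0}\lesssim e^{-3\nu t_0}$. With $V=\Delta^{-1}(F(t)-F(t_0))$, the field
\[
R_{t_0}+e^{-3\nu t_0}I+\nabla V+\nabla V^T-(\dv V)I
\]
has divergence $F(t)$. For $t$ near $t_0$ it is positive definite and obeys the same trace bound. A partition of unity in time yields a smooth positive definite $R$ with $\dv R=F$ and $\int\tr R\,dx\lesssim e^{-3\nu t}$.

\emph{Step 6: the energy balance.}
Define
\[
\cK_*(t)=\frac12\int\Big(\frac{|j|^2}\rho+\tr R\Big)dx,\qquad
\cK(t)=e^{-2\nu t}\Big(\cK_0+\int_0^te^{2\nu t'}\!\int j\cdot E\,dx\,dt'\Big).
\]
We know that $\cK_*\lesssim e^{-3\nu t}$ and $|\int j\cdot E\,dx|\lesssim e^{-6\nu t}$. Hence $\cK_*\le\cK\lesssim e^{-2\nu t}$ if the constant $\cK_0$ is large. Set
\[
S=\frac{j\otimes j}\rho+R+(\cK-\cK_*)I .
\]
Then \eqref{M} holds and $\frac12\int\tr S\,dx=\cK$. Since $\dot\cK+2\nu\cK=\int j\cdot E\,dx$, the function $j\cdot E-\nu\tr S-\frac12\partial_t\tr S$ has zero mean. Applying $\nabla\Delta^{-1}$ to it defines a smooth $Q$ that satisfies \eqref{MQ}.
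\end{proof}

\subsection{Convex integration}
We now keep $\rho$, $U$ and $E$ fixed. We perturb $Z=(j,S,Q)\in\R^7$ by solutions of the homogeneous system
\begin{equation}\label{hom}
\dv\tilde j=0,\qquad(\partial_t+\nu)\tilde j+\dv\tilde S=0,\qquad
\tfrac12(\partial_t+2\nu)\tr\tilde S+\dv\tilde Q=\tilde j\cdot E .
\end{equation}
The goal is to reach $Z=\rho\,k(u)$, where $k(v)=(v,\,v\otimes v,\,\frac12|v|^2v)$. Let $\cZ_L$ be the convex hull of $\{k(v):|v|\le L\}$. For $z=(v,\Sigma,y)$ put $D(z)=\tr\Sigma-|v|^2$. On $\cZ_L$, the function $D$ is the variance of any representing distribution of velocities. Hence
\begin{equation}\label{D0}
z=(v,\Sigma,y)\in\cZ_L\ \text{ and }\ D(z)=0\quad\Longrightarrow\quad z=k(v).
\end{equation}

\begin{lem}\label{Lgeo}
\begin{enumerate}[\rm(a)]
\item Every compact subset of $\{(v,\Sigma,y):\Sigma-v\otimes v\text{ is positive definite}\}$ lies in $\inte\cZ_L$ for $L$ large.
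\item If $z\in\inte\cZ_L$ and $D(z)>0$, there is a multiple $\bar z$ of a difference $k(v')-k(v'')$ such that $z+[-1,1]\bar z\subset\inte\cZ_L$, and the first component of $\bar z$ has length at least $D(z)/(28L)$.
\item For such a $\bar z$ there are a unit vector $n$ and a number $c$ with the following property. For every smooth cutoff $\zeta(t,x)$ supported in a small ball, \eqref{hom} has smooth solutions, supported in $\operatorname{supp}\zeta$, of the form
\[
\zeta\cos\big(\lambda(n\cdot x-ct)\big)\,\bar z+O(\lambda^{-1})\qquad\text{uniformly as }\lambda\to\infty .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose that $\Sigma-v\otimes v$ is positive definite and that $z=(v,\Sigma,y)$ is not interior to the convex set $\bigcup_L\cZ_L$. Then some nonzero affine function $\ell$ satisfies $\ell\circ k\ge0$ on $\R^2$ and $\ell(z)\le0$. The cubic part of the polynomial $\ell\circ k$ must vanish. So $\ell$ does not depend on $y$, and $\ell(z)$ is the inner product of a nonzero nonnegative $3\times3$ matrix with the positive definite matrix $\big(\begin{smallmatrix}1&v^T\\ v&\Sigma\end{smallmatrix}\big)$. This gives $\ell(z)>0$, a contradiction. Thus $z$ is interior to a simplex whose vertices lie in some $\cZ_L$. Compactness makes $L$ uniform.

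(b) By Carath\'eodory's theorem, $z=\sum_{i=1}^8m_ik(v_i)$ is a convex combination with $|v_i|\le L$. Let $m_1$ be the largest weight. Then
\[
D(z)\le\sum_im_i|v_i-v_1|^2\le2L\sum_im_i|v_i-v_1| ,
\]
so $m_i|v_i-v_1|\ge D(z)/(14L)$ for some $i$. Both points $z\pm m_i(k(v_i)-k(v_1))$ lie in $\cZ_L$. Take $\bar z=\frac12m_i(k(v_i)-k(v_1))$.

(c) Choose $n\perp v'-v''$ and set $c=v'\cdot n=v''\cdot n$. Expanding $v'$ and $v''$ in the basis $(n,n^\perp)$ shows that, for some real numbers $a_1,a_2,a_3$,
\[
\bar z=\Big(a_1n^\perp,\ \ ca_1(n\otimes n^\perp+n^\perp\otimes n)+a_2\,n^\perp\otimes n^\perp,\ \ \tfrac12ca_2\,n+a_3n^\perp\Big).
\]
For any smooth scalars $\varphi_1,\varphi_2,\varphi_3$, put $V=\nabla^\perp\varphi_1$ and
\begin{gather*}
\tilde j=\Delta V,\qquad
\tilde S=-(\partial_t+\nu)(\nabla V+\nabla V^T)+\nabla^\perp\otimes\nabla^\perp\varphi_2,\\
\tilde Q=-U\tilde j-\tfrac12(\partial_t+2\nu)\nabla\varphi_2+\nabla^\perp\varphi_3 .
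\end{gather*}
These fields solve \eqref{hom}, because $\tr\tilde S=\Delta\varphi_2$ and $-\dv(U\tilde j)=\tilde j\cdot E$. With $\vartheta=\lambda(n\cdot x-ct)$, choose
\[
\varphi_1=-a_1\lambda^{-3}\zeta\sin\vartheta,\qquad
\varphi_2=-a_2\lambda^{-2}\zeta\cos\vartheta,\qquad
\varphi_3=(a_3+a_1U)\lambda^{-1}\zeta\sin\vartheta .
\]
The terms of order $\lambda^0$ add up to $\zeta\cos\vartheta\,\bar z$.
\end{proof}

\begin{prop}\label{Pci}
Let $(\rho,j,S,Q)$ be given by Proposition \ref{Psub}. There is a locally bounded $u$ such that $(\rho,u)$ satisfies \eqref{EP} and \eqref{LE} in distributions, and $\int\rho|u|^2dx=\int\tr S\,dx$ for a.e.\ $t$.
\end{prop}
\begin{proof}
Fix a box $\mathcal O=(l,l+1)\times(0,1)^2$, with $l\ge0$ an integer. By Lemma \ref{Lgeo}(a), there is $L$ such that $(j,S,Q)/\rho\in\inte\cZ_L$ on $\overline{\mathcal O}$. Call a field $Z$ \emph{admissible} if $Z/\rho\in\inte\cZ_L$ on $\overline{\mathcal O}$ and $Z-(j,S,Q)$ is a finite sum of waves from Lemma \ref{Lgeo}(c), each compactly supported in $\mathcal O$. Admissible fields are uniformly bounded.

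Let $Z$ be admissible. At each point $y\in\mathcal O$ where $D(Z/\rho)>0$, take the vector $\bar z(y)$ that Lemma \ref{Lgeo}(b) associates with $Z(y)/\rho(y)$. On every sufficiently small ball about $y$, the segments
\[
\big(Z+[-1,1]\rho(y)\bar z(y)\big)/\rho
\]
stay in a compact subset of $\inte\cZ_L$, and $D(Z/\rho)$ is at most twice its value at $y$. By Vitali's theorem, finitely many disjoint such balls carry half of $\int_{\mathcal O}D(Z/\rho)^2$. On each of these balls $B$, add the wave with amplitude $\rho(y)\bar z(y)$ and a cutoff $0\le\zeta\le1$ with $\int\zeta^2\ge|B|/2$. For large $\lambda$ the result is admissible. The added current $\tilde j_\lambda$ satisfies
\[
\tilde j_\lambda\rightharpoonup0\ \text{ in }L^2(\mathcal O),\qquad
\liminf_{\lambda\to\infty}\|\tilde j_\lambda\|_{L^2}^2\ge2c_1\int_{\mathcal O}D(Z/\rho)^2,
\]
where $c_1>0$ depends only on $L$ and $\min_{\overline{\mathcal O}}\rho$.

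Starting from $Z_0=(j,S,Q)$, we can therefore choose admissible fields $Z_i=(j_i,S_i,Q_i)$ whose increments $d_i=j_{i+1}-j_i$ satisfy
\[
\|d_i\|_{L^2}^2\ge c_1\int_{\mathcal O}D(Z_i/\rho)^2,\qquad|\langle d_i,d_{i'}\rangle|\le2^{-i}\quad\text{for }i'<i .
\]
The sequence $(j_i)$ is bounded and the cross terms are absolutely summable. Hence $\sum\|d_i\|_{L^2}^2<\infty$, the sequence $(j_i)$ is Cauchy in $L^2$, and $D(Z_i/\rho)\to0$ in $L^2$.

Let $Z_\infty$ be a weak-$*$ limit of a subsequence. By convexity, $Z_\infty/\rho\in\cZ_L$ almost everywhere. The function $D$ is linear in its matrix argument and $j_i$ converges strongly, so $D(Z_\infty/\rho)=0$. By \eqref{D0}, $Z_\infty=\rho\,k(u)$ with $|u|\le L$.

Extended by zero, $Z_\infty-Z_0$ solves \eqref{hom} on $(0,\infty)\times\T^2$. The trace of its matrix component has zero spatial mean for a.e.\ $t$, since $\tr\tilde S=\Delta\varphi_2$ for every wave. Summing over $l$ completes the proof.
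\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Take $(\rho,u)$ from Proposition \ref{Pci}. By the equations, $\rho u$ and $\rho|u|^2$ have weakly continuous representatives. For a.e.\ $t_0\in(0,1)$, their values at $t_0$ are $u(t_0)$ and $|u(t_0)|^2$, with $u(t_0)$ bounded; recall that $\rho(t_0)\equiv1$. Take such a $t_0$ as the origin of time. Integrating \eqref{LE} and using $\frac{d}{dt}\frac12\|E\|_{L^2}^2=-\int\rho u\cdot E\,dx$ gives equality in \eqref{EI}. By Proposition \ref{Psub}, statements (i), (iii) and (iv) hold with $N=1$, since $\frac12\int_0^1(\frac12-x_2)^2dx_2=\frac1{24}$.

Equations \eqref{EP} and \eqref{LE} are invariant under
\[
(\rho,u,E)(t,x)\mapsto\big(\rho,\,N^{-1}u,\,N^{-1}E\big)(t,Nx).
\]
Taking the integer $N$ large gives (ii) and the stated limits. For $d\ge3$, we let the solution be independent of $x_3,\dots,x_d$ and set $u_3=\dots=u_d=0$. \qed

\section{Large-time behavior of finite-energy solutions}\label{S4}
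We use two published results.

The first is Serre's inequality \cite[Theorem 2.3]{Se18}. If $A\in L^1(\R^{d+1})$ is a compactly supported field of nonnegative symmetric $(d+1)\times(d+1)$ matrices, then
\begin{equation}\label{Serre}
\int_{\R^{d+1}}(\det A)^{1/d}\le C(d)\,\|\Dv A\|_{\cM}^{1+1/d}.
\end{equation}
The $L^1$ case follows from the smooth case by mollification and Fatou's lemma.

The second is due to Ambrosio, Ponce and Rodiac \cite{APR}. If $U\in L^1_{\rm loc}$ and $\Delta U$ is a locally finite measure, then
\begin{equation}\label{APR}
\text{the absolutely continuous part of $\Delta U$ vanishes a.e.\ on }\{\nabla U=0\}.
\end{equation}

\subsection{Compensated integrability for the Coulomb stress}
Let $\sigma\ge0$ be a finite, nonatomic, compactly supported measure on $\R^d$ with
\[
\mathcal I(\sigma):=\iint|x-y|^{2-d}\,d\sigma(x)\,d\sigma(y)<\infty .
\]
Its Coulomb stress is the nonnegative matrix-valued measure $P[\sigma]$ defined by
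\[
\int\varphi\,dP[\sigma]=\frac12\iint(x-y)\otimes K_0(x-y)\int_0^1\varphi\big(sx+(1-s)y\big)\,ds\,d\sigma(x)\,d\sigma(y).
\]
It increases with $\sigma$, and for smooth vector fields $\xi$ we have
\begin{equation}\label{P}
\int\nabla\xi:dP[\sigma]=\frac12\iint K_0(x-y)\cdot\big(\xi(x)-\xi(y)\big)\,d\sigma\,d\sigma,\qquad
\|P[\sigma]\|_{\cM}\lesssim\mathcal I(\sigma).
\end{equation}
We measure the energy at scale $r$ by
\[
e_r(\sigma)=\int_{\R^d}\theta_r^2\,dx,\qquad\theta_r(x)=r^{1-d}\sigma(B_r(x)).
\]
Fubini's theorem gives
\begin{equation}\label{er}
(\sigma\otimes\sigma)\{|x-y|\le r\}\lesssim r^{d-2}e_r(\sigma)\lesssim(\sigma\otimes\sigma)\{|x-y|<2r\}.
\end{equation}
Put $\psi_r=\mathbf 1_{B_r}/|B_r|$, and let $\lambda_1\ge\dots\ge\lambda_d\ge0$ be the eigenvalues of $P[\sigma]*\psi_r$.

\begin{lem}\label{Ldich}
There is a constant $C_*$, depending only on $d$, such that for all $r>0$ and $0<\delta<1/4$,
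\[
e_r(\sigma)\le C(d,\delta)\int_{\R^d}\big(\theta_r^2\,\lambda_1\cdots\lambda_{d-1}\big)^{1/d}dx+C_*\,e_{\delta r}(\sigma).
\]
\end{lem}
\begin{proof}
Fix $x$ with $m=\sigma(B_r(x))>0$, and let $\Sigma$ be the covariance matrix of $m^{-1}\sigma|_{B_r(x)}$. A segment with endpoints in $B_r(x)$ stays in this ball. Hence
\[
(P[\sigma]*\psi_r)(x)\gtrsim r^{-2d}\iint_{B_r(x)^2}(y-z)\otimes(y-z)\,d\sigma\,d\sigma=2\,\theta_r(x)^2\,r^{-2}\,\Sigma .
\]
If $\Sigma$ has $d-1$ eigenvalues that are at least $\delta^2r^2$, then $\lambda_{d-1}\gtrsim\delta^2\theta_r^2$ at $x$. In this case $\theta_r^2\le C(d,\delta)(\theta_r^2\lambda_1\cdots\lambda_{d-1})^{1/d}$ at $x$.

Otherwise two eigenvalues of $\Sigma$ are smaller than $\delta^2r^2$. By Chebyshev's inequality, at least half of the mass $m$ then lies within distance $2\delta r$ of an affine plane of dimension $d-2$. Let $W$ be the set of points of $B_{2r}(x)$ within distance $3\delta r$ of this plane. Then
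\[
|W|\lesssim\delta^2r^d,\qquad\int_W\theta_{\delta r}\,dy\ge(\delta r)^{1-d}|B_{\delta r}|\,\frac m2\gtrsim\delta rm .
\]
The Cauchy--Schwarz inequality gives $\theta_r(x)^2\lesssim r^{-d}\int_{B_{2r}(x)}\theta_{\delta r}^2\,dy$, with a constant independent of $\delta$. Integrating the two alternatives in $x$ proves the lemma.
\end{proof}

\begin{prop}\label{Pmor}
Let $\sigma_t$, $0<t<1$, be a measurable family of measures as above, and assume that
\[
X:=\sup_{r>0}\,r^{-1/d}\int_0^1e_r(\sigma_t)\,dt<\infty .
\]
Let $A=A(t)\,dt$ be a finite, compactly supported measure on $\R^{1+d}$ with values in the nonnegative symmetric $(d+1)\times(d+1)$ matrices. Suppose that
\[
A(t)\ge A_1(t)+\diag\big(0,P[\sigma_t]\big)\qquad\text{for }0<t<1,
\]
where $A_1(t)\ge0$ has upper left entry $\sigma_t$. Then
\[
X\le C(d)\,Y^{1+1/d},\qquad\text{where }Y=\|\Dv A\|_{\cM}+\int_0^1\sigma_t(\R^d)\,dt .
\]
\end{prop}
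\begin{proof}
Let $\theta_r(t,\cdot)$ be associated with $\sigma_t$, and set it to zero for $t\notin(0,1)$. Convolving in $x$ only, define
\[
A^r=A*\psi_r+\diag(0,\theta_rI).
\]
Since $\|\nabla\theta_r(t)\|_{\cM}\lesssim\sigma_t(\R^d)$, we have $\|\Dv A^r\|_{\cM}\lesssim Y$. Taking the Schur complement of the upper left entry gives, for $0<t<1$,
\[
\det A^r\ge(\sigma_t*\psi_r)\det\big(P[\sigma_t]*\psi_r+\theta_rI\big)\gtrsim r^{-1}\theta_r^2\,\lambda_1\cdots\lambda_{d-1}.
\]
Now \eqref{Serre} and Lemma \ref{Ldich} yield $X\le C(d,\delta)Y^{1+1/d}+C_*\delta^{1/d}X$. Choose $\delta$ with $C_*\delta^{1/d}\le\frac12$, and use $X<\infty$.
\end{proof}

We also need a stationary version.

\begin{cor}\label{Cstat}
Let $\sigma\ne0$ be a measure on $B_3$ with mass $m$ and $\sup_rr^{-1/d}e_r(\sigma)<\infty$. Assume that $F=\mathcal I(\sigma)+\|\dv P[\sigma]\|_{\cM(B_2)}$ is finite. Then
\[
\mathcal I(\sigma|_{B_1})\le C(d)\,m^{2/d}F^{1-1/d}.
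\]
\end{cor}
\begin{proof}
Let $\zeta\ge0$ be a cutoff that equals one on $(0,1)\times B_1$ and is supported in $(-1,2)\times B_2$. For $a>0$, apply Proposition \ref{Pmor} with
\[
\sigma_t=a\sigma|_{B_1},\qquad A=\zeta\diag\big(a\sigma,a^2P[\sigma]\big),\qquad A_1=\diag(\sigma_t,0).
\]
Summing \eqref{er} over dyadic $r\le2$ gives $a^2\mathcal I(\sigma|_{B_1})\lesssim X\lesssim(am+a^2F)^{1+1/d}$. Take $a=m/F$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}: compactness}
In this subsection, constants depend on $d$, $\nu$, $\|b\|_{L^\infty}$ and $\cH(0)$. We first show that
\begin{equation}\label{pair}
\int_T^{T+1}(\rho\otimes\rho)\{|x-y|\le r\}\,dt\lesssim r^{d-2+1/d}\qquad\text{for }T\ge1,\ \ 0<r\le\tfrac1{32}.
\end{equation}

Take concentric balls $B\subset B'\subset B''$ in $\T^d$ with radii $\frac1{16}$, $\frac18$ and $\frac14$. On $B'$ we have
\[
E=K_0*(\rho\mathbf 1_{B''})+E^{\rm far},\qquad|E^{\rm far}|\lesssim1 .
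\]
Since $|z|^{2-d}\lesssim\Gamma(z)+C$, the energy bound gives $\mathcal I(\rho\mathbf 1_{B''})\lesssim1$. By \eqref{M} and \eqref{P}, the tensor $\tilde A=A_0+\diag(0,P[\rho\mathbf 1_{B''}])$ satisfies
\[
\Dv\tilde A=(0,\ \rho E^{\rm far}-\nu j)\quad\text{in }(0,\infty)\times B' .
\]
Let $\zeta\ge0$ be a cutoff that equals one on $(T,T+1)\times B$ and is supported in $(T-1,T+2)\times B'$. Since $|A_0|\lesssim\rho+\tr S$, we get $\|\Dv(\zeta\tilde A)\|_{\cM}\lesssim1$.

Apply Proposition \ref{Pmor}, translated in time, with $A=\zeta\tilde A$, $\sigma_t=\rho\mathbf 1_B$ and $A_1=A_0\mathbf 1_B$. The quantity $X$ is finite. For $r\ge1$ this follows from \eqref{er}, and for $r\le1$ Young's inequality gives $e_r(\sigma_t)\lesssim r\|\rho(t)\|_{L^{2d/(d+1)}}^2$. Thus $X\lesssim1$. Now \eqref{er} and a finite covering of the torus give \eqref{pair}.

Let $t_n\to\infty$, and extract a subsequence such that $\rho(t_n)\rightharpoonup\mu$ as measures. By \eqref{EI} and $|j|^2\le\rho\tr S$,
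\begin{equation}\label{small}
\int_{t_n}^{t_n+1}\!\!\int\big(\tr S+|j|\big)\,dx\,dt\to0 .
\end{equation}
The continuity equation then gives $\rho(t_n+s)\rightharpoonup\mu$ for every $s\in[0,1]$. By \eqref{pair} and Fatou's lemma,
\begin{equation}\label{pairmu}
(\mu\otimes\mu)\{|x-y|<r\}\lesssim r^{d-2+1/d}.
\end{equation}

Let $\Psi(x,y)$ be continuous off the diagonal and $O\big(|x-y|^{2-d}\log\frac1{|x-y|}\big)$ near it. Summing \eqref{pair} and \eqref{pairmu} over dyadic scales shows that the region $|x-y|<r$ contributes $O(r^{1/d}\log\frac1r)$ to each side below, uniformly in $n$. Hence, for bounded $\varphi$,
\begin{equation}\label{conv}
\int_0^1\varphi(s)\iint\Psi\,d\rho(t_n+s)\,d\rho(t_n+s)\,ds\to\Big(\int_0^1\varphi\,ds\Big)\iint\Psi\,d\mu\,d\mu .
\end{equation}

Put $E_\mu=K*(\mu-b)$ and take $\Psi=\Gamma(x-y)$. Since $\Gamma*b$ is continuous, we obtain
\[
\int_0^1\|E(t_n+s)\|_{L^2}^2\,ds\to\|E_\mu\|_{L^2}^2 .
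\]
Together with \eqref{small}, this shows that $\cH_\infty=\frac12\|E_\mu\|_{L^2}^2$. On the other hand, $E(t_n)\rightharpoonup E_\mu$ in $L^2$ and $\cH(t_n)\to\cH_\infty$. By \eqref{H} and weak lower semicontinuity, $E(t_n)\to E_\mu$ strongly and $\int\tr S(t_n)\,dx\to0$. The sequence was arbitrary, so (i) is proved.

\subsection{Proof of Theorem \ref{T2}: structure of the limits}
Test the momentum equation with $\varphi(t-t_n)\xi(x)$, where $\varphi\in C_c^\infty(0,1)$ and $\xi$ is smooth. Using \eqref{small}, \eqref{conv} and the oddness of $K$, we get
\begin{equation}\label{stat}
\frac12\iint K(x-y)\cdot\big(\xi(x)-\xi(y)\big)\,d\mu\,d\mu=\int(K*b)\cdot\xi\,d\mu .
\end{equation}
Let $\rho_{\rm a}$ be the density of the absolutely continuous part of $\mu$. We claim that
\begin{equation}\label{claim}
E_\mu=0\quad\text{a.e.\ on }\{\rho_{\rm a}>0\}.
\end{equation}

Consider a point, taken as the origin, at which $\mu(B_s)/|B_s|$ has a finite positive limit as $s\to0$. Almost every point of $\{\rho_{\rm a}>0\}$ is of this kind. Constants may now depend on the point. We have $\mu(B_s)\lesssim s^d$, so $|y|^{1-d}$ is $\mu$-integrable and the integral defining $E_\mu(0)$ converges absolutely.

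For small $s$, let $\mu^s=\mu|_{B_{3s}}$, and define on $B_{2s}$
\[
E^s=K*(\mu-\mu^s-b)+(K-K_0)*\mu^s .
\]
For $x\in B_{2s}$ and $y\notin B_{3s}$ we have $|K(x-y)|\lesssim|y|^{1-d}$. By dominated convergence,
\begin{equation}\label{Es}
\sup_{B_{2s}}|E^s-E_\mu(0)|\to0\qquad\text{as }s\to0 .
\end{equation}
Define a measure on $B_3$ by $\sigma(W)=s^{1/2-d}\mu^s(sW)$, and set $J(s)=s^{-d-1}\mathcal I(\mu|_{B_s})$. Then
\[
\sigma(B_3)\lesssim s^{1/2},\qquad\mathcal I(\sigma|_{B_1})=J(s),\qquad\mathcal I(\sigma)=3^{d+1}J(3s).
\]
By \eqref{P} and \eqref{stat}, every $\xi\in C_c^\infty(B_2;\R^d)$ satisfies
\begin{equation}\label{resc}
\int\nabla\xi:dP[\sigma]=-s^{-d}\int\xi(x/s)\cdot E^s(x)\,d\mu(x).
\end{equation}
In particular $\|\dv P[\sigma]\|_{\cM(B_2)}\lesssim1$. By \eqref{pairmu}, $J$ is finite and Corollary \ref{Cstat} applies. It gives
\[
J(s)\le Cs^{1/d}\big(1+J(3s)\big).
\]
Once $Cs^{1/d}\le\frac12$, iteration shows that $J(3^{-i})$ is bounded in $i$. The same inequality then shows that $J(3^{-i})\to0$.

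In \eqref{resc} take $s=3^{-i}$ and $\xi=\chi E_\mu(0)$, where $\chi\ge0$ equals one on $B_1$. The left side tends to zero by \eqref{P}. Since $s^{-d}\mu(B_s)$ is bounded above and below, \eqref{Es} forces $E_\mu(0)=0$. This proves \eqref{claim}.

Applying \eqref{APR} to $\Gamma*(\mu-b)$, we find that $\rho_{\rm a}=b$ a.e.\ on $\Omega=\{\rho_{\rm a}>0\}$. This is (ii). If $\mu_{\rm s}=0$ for one limit $\mu$, then $\int_\Omega b=1=\int b$. Hence $\mu=b$ and $\cH_\infty=0$. Finally, every weak limit of an equi-integrable sequence is absolutely continuous. \qed

\section{Exponential decay for bounded densities}\label{S5}
In this section, constants depend only on $d,\nu,b_0$ and $M$. We write $\langle\cdot\rangle_B$ for the average over a ball $B$.

\subsection{A Lipschitz test field}
The next lemma says that a small but nonzero field must exert some force on the charge. Its proof uses the nondegeneracy barrier from the obstacle problem; see \cite{Caf}.

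\begin{lem}\label{Lloc}
There exist $\varepsilon_0,c_0>0$ with the following property. Suppose that $E=-\nabla U$ and $-\Delta U=\rho-b$ in $B_4$, where $0\le\rho\le M$ and $b_0\le b\le M$. If
\[
\langle|E|^2\rangle_{B_1}=\varepsilon_0^2\qquad\text{and}\qquad\langle|E|^2\rangle_{B_4}\le16\varepsilon_0^2,
\]
then there is $\xi\in C_c^\infty(B_4;\R^d)$ with $|\nabla\xi|\le1$ and $\int\rho E\cdot\xi\,dx\ge c_0$.
\end{lem}
\begin{proof}
For $\varepsilon_0\le1$, interior elliptic estimates bound $E$ in $C^{1/2}(\overline{B_3})$. Interpolating with the $L^2$ bound, we can fix $\varepsilon_0$ so small that $|E|\le b_0/(8d)$ on $B_3$.

Suppose that no $c_0$ works, and take counterexamples for $c_0=1/n$. Along a subsequence, the normalized potentials converge in $C^1(\overline{B_3})$, and the densities and backgrounds converge weakly-$*$. The limit satisfies, in $B_3$,
\[
-\Delta U=\rho-b,\qquad\rho\nabla U=0,\qquad|\nabla U|\le\frac{b_0}{8d}.
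\]
Moreover $\nabla U(x_0)\ne0$ at some $x_0\in B_1$. On the open set $\{\nabla U\ne0\}$ we have $\rho=0$, so $\Delta U\ge b_0$ there.

The function $V=U-\frac{b_0}{4d}|x-x_0|^2$ is smaller on $\partial B_1(x_0)$ than at $x_0$. It therefore has an interior maximum point $y$, at which $\nabla U(y)=\frac{b_0}{2d}(y-x_0)$. Since $\nabla U(x_0)\ne0$, we have $y\ne x_0$, and hence $\nabla U(y)\ne0$. Thus $\Delta V\ge b_0/2$ near $y$, which is impossible at a maximum.
\end{proof}

\begin{prop}\label{Ptest}
Let $0\le\rho\le M$ and $b\le M$ satisfy \eqref{b}. There is a smooth field $\xi$ on $\T^d$ such that
\[
|\nabla\xi|\le1,\qquad\|\xi\|_{L^2}\lesssim\|E\|_{L^2},\qquad\int\rho E\cdot\xi\,dx\gtrsim\|E\|_{L^2}^2 .
\]
\end{prop}
\begin{proof}
Extend all functions periodically to $\R^d$. The field $E$ is continuous and $|E|\le C_1$. If $E(x)\ne0$, there is a largest radius $r(x)\le C_1/\varepsilon_0$ such that
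\[
\langle|E|^2\rangle_{B_r(x)}=\varepsilon_0^2r^2\quad\text{at }r=r(x).
\]
For larger $r$, the average is at most $\varepsilon_0^2r^2$.

Fix an integer $\ell>40C_1/\varepsilon_0$ and work on $\T_\ell=\R^d/\ell\mathbb Z^d$. Vitali's lemma gives disjoint balls $B_{4r_i}(x_i)$, with $r_i=r(x_i)$, such that the balls $B_{20r_i}(x_i)$ cover $\{E\ne0\}$. By the choice of the radii,
\[
\sum_ir_i^{d+2}\lesssim\int_{\T_\ell}|E|^2dx\lesssim\sum_ir_i^{d+2}.
\]
Keep finitely many indices that carry half of the sum. Apply Lemma \ref{Lloc} to $r_i^{-2}U(x_i+r_i\,\cdot)$ to obtain fields $\xi_i$, and set
\[
\tilde\xi(x)=\sum_ir_i\,\xi_i\Big(\frac{x-x_i}{r_i}\Big).
\]
The supports are disjoint, so
\[
|\nabla\tilde\xi|\le1,\qquad\int_{\T_\ell}|\tilde\xi|^2dx\lesssim\sum_ir_i^{d+2},\qquad
\int_{\T_\ell}\rho E\cdot\tilde\xi\,dx\ge c_0\sum_ir_i^{d+2}.
\]
The average of the $\ell^d$ integer translates of $\tilde\xi$ is $\mathbb Z^d$-periodic and has the required properties.
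\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Fix $T\ge0$ and put $\cD=\int_T^{T+1}\!\int\tr S\,dx\,dt$. By the continuity equation, $-\partial_tE$ is the orthogonal projection of $j$ onto gradients. Since $|j|^2\le M\tr S$,
\begin{equation}\label{Et}
\|E(t)-E(T)\|_{L^2}^2\le M\cD\qquad\text{for }T\le t\le T+1 .
\end{equation}
Let $Y=\|E(T)\|_{L^2}$, and let $\xi$ be the field that Proposition \ref{Ptest} associates with $\rho(T)$. We have the identity
\[
\int\rho E\cdot\xi\,dx=\int bE\cdot\xi\,dx-\int\Big(E\otimes E-\frac12|E|^2I\Big):\nabla\xi\,dx .
\]
Its right side depends on time only through $E$. So \eqref{Et} gives
\[
\int(\rho E)(t)\cdot\xi\,dx\ge cY^2-C\big(Y\sqrt{\cD}+\cD\big)\qquad\text{for }T\le t\le T+1 .
\]
Fix $0\le\varphi\in C_c^\infty(0,1)$ with integral one. Testing the momentum equation with $\varphi(t-T)\xi(x)$ yields
\[
\iint\varphi\,\rho E\cdot\xi\,dx\,dt=\iint\Big((\nu\varphi-\dot\varphi)\,j\cdot\xi-\varphi\,S:\nabla\xi\Big)dx\,dt\lesssim Y\sqrt{\cD}+\cD .
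\]
Hence $Y^2\lesssim\cD$. Using \eqref{Et} and \eqref{EI}, we conclude that
\begin{equation}\label{iter}
\cH(T+1)\le\int_T^{T+1}\cH(t)\,dt\le C\cD\le\frac C\nu\big(\cH(T)-\cH(T+1)\big).
\end{equation}
Thus $\cH(T+1)\le\frac C{C+\nu}\cH(T)$, and iteration proves the theorem. \qed

\begin{rem}\label{R1d}
Let $d=1$ and $b\equiv1$. Then no bound on $\rho$ is needed. Denote mollification in $x$ by a subscript $\delta$. Since $\partial_xE=\rho-1$, $\partial_tE=-j+\int j\,dx$ and $j_\delta^2\le\rho_\delta S_\delta$, we have
\[
\Big(\frac d{dt}+\nu\Big)\int j_\delta E_\delta\,dx\ge\int(\rho E)_\delta E_\delta\,dx-\int S\,dx .
\]
Moreover $\int\rho E^2dx=\int E^2dx$, so $|\int jE\,dx|\le(\int S\,dx)^{1/2}\|E\|_{L^2}$. Test the inequality with $\varphi(t-T)^2$ and let $\delta\to0$. This gives $\int\varphi^2\|E\|_{L^2}^2\,dt\lesssim\cD$, and hence $\cH(T+1)\lesssim\cD$. Exponential decay follows as in \eqref{iter}.
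\end{rem}

\begin{thebibliography}{99}
\bibitem{APR} L.~Ambrosio, A.~C. Ponce, and R.~Rodiac. Critical weak-$L^p$ differentiability of singular integrals. \emph{Rev. Mat. Iberoam.}, 36:2033--2072, 2020.

\bibitem{BV} S.~Boufad\`ene and F.-X. Vialard. On the global convergence of Wasserstein gradient flow of the Coulomb discrepancy. \emph{SIAM J. Math. Anal.}, 57, 2025.

\bibitem{Caf} L.~A. Caffarelli. The obstacle problem revisited. \emph{J. Fourier Anal. Appl.}, 4:383--402, 1998.

\bibitem{CCT} J.~A. Carrillo, Y.-P. Choi, and O.~Tse. Convergence to equilibrium in Wasserstein distance for damped Euler equations with interaction forces. \emph{Comm. Math. Phys.}, 365:329--361, 2019.

\bibitem{CCZ} J.~A. Carrillo, Y.-P. Choi, and E.~Zatorska. On the pressureless damped Euler--Poisson equations with quadratic confinement: critical thresholds and large-time behavior. \emph{Math. Models Methods Appl. Sci.}, 26:2311--2340, 2016.

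\bibitem{CFGS} J.~A. Carrillo, E.~Feireisl, P.~Gwiazda, and A.~\'Swierczewska-Gwiazda. Weak solutions for Euler systems with non-local interactions. \emph{J. Lond. Math. Soc.}, 95:705--724, 2017.

\bibitem{CR} A.~Chodron de Courcel and M.~Rosenzweig. Wasserstein gradient flows for Coulomb discrepancies. Preprint, 2026.

\bibitem{CJ21} Y.-P. Choi and J.~Jung. On the large-time behavior of Euler--Poisson/Navier--Stokes equations. \emph{Appl. Math. Lett.}, 118:107123, 2021.

\bibitem{CJ23} Y.-P. Choi and J.~Jung. The pressureless damped Euler--Riesz equations. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 40:593--630, 2023.

\bibitem{CJ26} Y.-P. Choi and J.~Jung. Global large smooth solutions and overdamped limits for the damped isothermal Euler--Poisson system. arXiv:2606.04693.

\bibitem{CKKT} Y.-P. Choi, D.~Kim, D.~Koo, and E.~Tadmor. Large-time behavior of pressureless Euler--Poisson equations with background states. arXiv:2506.07812.

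\bibitem{CTZ} Y.-P. Choi, H.~Tang, and W.~Zou. Enhanced dissipation and temporal decay in the Euler--Poisson--Navier--Stokes equations. arXiv preprint, 2024.

\bibitem{DS09} C.~De Lellis and L.~Sz\'ekelyhidi, Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.}, 170:1417--1436, 2009.

\bibitem{DS10} C.~De Lellis and L.~Sz\'ekelyhidi, Jr. On admissibility criteria for weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.}, 195:225--260, 2010.

\bibitem{DFM} D.~Donatelli, E.~Feireisl, and P.~Marcati. Well/ill posedness for the Euler--Korteweg--Poisson system and related problems. \emph{Comm. Partial Differential Equations}, 40:1314--1335, 2015.

\bibitem{ELT} S.~Engelberg, H.~Liu, and E.~Tadmor. Critical thresholds in Euler--Poisson equations. \emph{Indiana Univ. Math. J.}, 50:109--157, 2001.

\bibitem{GK} B.~Gebhard and J.~J. Kolumb\'an. On bounded two-dimensional globally dissipative Euler flows. \emph{SIAM J. Math. Anal.}, 54:3457--3479, 2022.

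\bibitem{IK} J.~H. Irving and J.~G. Kirkwood. The statistical mechanical theory of transport processes. IV. The equations of hydrodynamics. \emph{J. Chem. Phys.}, 18:817--829, 1950.

\bibitem{PSX} Y.-J. Peng, L.-Y. Shou, and J.~Xu. Global relaxation limit for the one-fluid Euler--Poisson system with large smooth data. arXiv:2606.18015.

\bibitem{SS} E.~Sandier and S.~Serfaty. Limiting vorticities for the Ginzburg--Landau equations. \emph{Duke Math. J.}, 117:403--446, 2003.

\bibitem{Se18} D.~Serre. Divergence-free positive symmetric tensors and fluid dynamics. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 35:1209--1234, 2018.

\bibitem{Se19} D.~Serre. Compensated integrability. Applications to the Vlasov--Poisson equation and other models of mathematical physics. \emph{J. Math. Pures Appl.}, 127:67--88, 2019.

\bibitem{W} Z.~Wang. A critical density estimate for the Vlasov--Poisson system: energy conservation and moment propagation. arXiv:2607.26840.
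\end{thebibliography}
\end{document}
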